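\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\sm}{\setminus}

\title{Long cycles satisfy the optimal edge-Erd\H{o}s-P\'osa bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for all integers $k\ge1$ and $\ell\ge3$, a graph without $k$ edge-disjoint cycles of length at least $\ell$ can be freed of all such cycles by deleting at most $2k\ell+O(k\log k)$ edges. The order of magnitude is best possible, and the coefficient of $k\ell$ is within a factor~$2$ of the optimum. This confirms a conjecture of Bruhn, Heinlein and Joos (Combinatorica 39 (2019), 1--36).
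\end{abstract}

\section{Introduction}

Packing and covering problems are often better understood for vertices than for edges. Long cycles have been a case in point. We determine here the order of magnitude in their edge version.

By the theorem of Erd\H os and P\'osa~\cite{EP65}, a graph without $k$ disjoint cycles can be turned into a forest by deleting $O(k\log k)$ vertices. Fix an integer $\ell\ge3$, and call a cycle \emph{long} if its length is at least $\ell$ and \emph{short} otherwise. For vertex-disjoint long cycles, Mousset, Noever, \v Skori\'c and Weissenberger~\cite{MNSW17} obtained the optimal bound $O(k\ell+k\log k)$, improving on Birmel\'e, Bondy and Reed~\cite{BBR07} and on Fiorini and Herinckx~\cite{FH14}.

Bruhn, Heinlein and Joos~\cite{BHJ19} were the first to treat edge-disjoint long cycles. They showed that a graph without $k$ such cycles has a \emph{hitting set}, a set of edges meeting all long cycles, of size $O(k^2\log k+k\ell)$. They also gave a lower bound of $\Omega(k\ell+k\log k)$ and conjectured it to be the truth. We prove their conjecture:

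\begin{theorem}\label{thm:main}
Let $k\ge1$ and $\ell\ge3$ be integers. If a graph $G$ does not contain $k$ edge-disjoint long cycles, then there is a set $X\subseteq E(G)$ with
\[
|X|\le(2\ell-4)(k-1)+516\,k\log k
\]
such that $G-X$ has no long cycle.
\end{theorem}

The closest earlier result, besides~\cite{BHJ19}, is the bound $O(k\ell\log(k\ell))$ of Cames van Batenburg, Joret and Ulmer~\cite{CJU20}. A further proof, with a weaker bound, is due to Heinlein and Ulmer~\cite{HU19}. For growing $k$, these results reach the right order only if $\ell=O(1)$ or $\ell=\Omega(k\log k)$. For $\ell\approx\log k$, for instance, they give $O(k\log^2k)$ where Theorem~\ref{thm:main} gives $O(k\log k)$.

\medskip
We deduce Theorem~\ref{thm:main} from a statement in which lengths play no role. A \emph{coloured graph} is a graph whose edges are coloured in an arbitrary way, with any number of colours. A cycle is \emph{mixed} if it is not monochromatic.

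\begin{theorem}\label{thm:mixed}
Let $k\ge1$ be an integer. If a coloured graph does not contain $k$ edge-disjoint mixed cycles, then some set of at most $516\,k\log k$ edges meets all its mixed cycles.
\end{theorem}

If all edges have different colours, this is the edge version of the Erd\H os-P\'osa theorem, so the order $k\log k$ cannot be improved. If the edges incident with a vertex set $S$ receive private colours and all other edges a common one, we recover the edge version for cycles through $S$, due to Pontecorvi and Wollan~\cite{PW12}.

\medskip
Section~\ref{sec:dis} is concerned with the sharpness of Theorem~\ref{thm:main} and with the relation of our proof to the earlier ones. Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:proof} contains the proofs of both theorems.

\section{Discussion}\label{sec:dis}

\subsection{The size of the hitting set}

The lower bound in~\cite{BHJ19} combines cubic graphs of large girth, which account for the term $k\log k$, with graphs that need about $(k-1)\ell/30$ edges in a hitting set. For large $k$, expanders raise the coefficient $1/30$ to~$1$.

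\begin{proposition}\label{prop:lower}
For every $\varepsilon\in(0,1)$ there is a $k_0$ such that for all $k\ge k_0$ and all $\ell\ge3$ some simple graph contains no $k$ edge-disjoint long cycles and has no hitting set of fewer than $(1-\varepsilon)k\ell$ edges.
\end{proposition}
\begin{proof}
Put $\delta=\varepsilon/5$ and fix an integer $d$ with $2\sqrt d\le\delta d$. Let $n$ be the largest even integer with $dn/2<k\ell$. If $k$ is large in terms of $\delta$, then $n\ge\ell/\delta^2$ and $dn/2\ge(1-\delta)k\ell$. Moreover, by Friedman's theorem~\cite{Fri08}, there is then a simple $d$-regular graph $G$ on $n$ vertices whose second largest eigenvalue is at most $2\sqrt d$. By the expander mixing lemma, every set $S$ of at most $\delta n$ vertices spans at most $\frac12(d|S|^2/n+\delta d|S|)\le\delta d|S|$ edges. As $G$ has fewer than $k\ell$ edges, it does not contain $k$ edge-disjoint long cycles.

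Let $X$ be a hitting set, and let $F$ be a depth-first search forest of $G-X$. Every edge of $G-X$ joins a vertex to one of its $\ell-2$ nearest ancestors in $F$. By repeatedly cutting off a minimal rooted subtree with more than $\delta n$ vertices, we find a set $M$ of at most $1/\delta$ vertices such that no component of $F-M$ has more than $\delta n$ vertices. Let $Z$ consist of the vertices in $M$ and the $\ell-2$ nearest ancestors of each. Then $|Z|\le\ell/\delta\le\delta n$, and every edge of $G-X$ has an endvertex in $Z$ or both endvertices in one component of $F-M$. So $G-X$ has at most $2\delta dn$ edges, and $|X|\ge(1-4\delta)dn/2\ge(1-\varepsilon)k\ell$.
\end{proof}

Thus, when $k\to\infty$ and $\ell/\log k\to\infty$, the best possible bound in Theorem~\ref{thm:main} lies between $(1-o(1))k\ell$ and $(2+o(1))k\ell$. We have not been able to determine the exact coefficient. No attempt was made to optimise the constant~$516$.

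\subsection{Comparison with the earlier proofs}

Like~\cite{BHJ19} and~\cite{CJU20}, we begin by deleting long cycles that are not very long, a device that goes back to~\cite{BBR07}. What remains looks locally like a tree of $2$-connected subgraphs without long cycles. Bruhn et al.\ spend up to $k$ edges on each of $O(k\log k)$ connections through these subgraphs. Cames van Batenburg et al.\ show that balls grow exponentially in the number of subgraphs crossed, but each crossing may take about $\ell/2$ edges.

We avoid both losses by rebuilding the inside of these subgraphs with splitting-off operations. The difficulty is that splitting off preserves pairwise edge-connectivities but not the size $\tau$ of a smallest hitting set. We therefore introduce a potential $\Phi$ that depends only on pairwise connectivities and satisfies $\tau\le\Phi\le2\tau$. The potential has the opposite defect: whereas deleting an edge lowers $\tau$ by at most~$1$, it may halve $\Phi$. Since each passage from one parameter to the other may cost a factor~$2$, we cannot alternate between them. So we use $\Phi$ only once, to reach a graph in which no colour has a majority at any vertex where colours meet. This balance is robust enough to let us work with $\tau$ from then on.

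\section{Preliminaries}\label{sec:prelim}

In Section~\ref{sec:rank} we introduce a rank that detects mixed cycles. Section~\ref{sec:split} provides the splitting-off operation (Lemma~\ref{lem:split}), and Section~\ref{sec:pot} the potential (Lemma~\ref{lem:potential}).

Graphs may have parallel edges but no loops; two parallel edges form a cycle of length~$2$. Logarithms are to base~$2$. For a subgraph $B$, a \emph{$B$-path} is a path with two distinct endvertices in $B$ that has no other vertex and no edge in $B$. We write $\beta(G)$ for the dimension of the cycle space of $G$, that is, for $|E(G)|-|V(G)|$ plus the number of components.

\begin{lemma}\label{lem:EP}
Let $k\ge2$. If $G$ does not contain $k$ edge-disjoint cycles, then $\beta(G)<42k\log k$.
\end{lemma}
\begin{proof}
We use the following form of the Erd\H os-P\'osa theorem, proved in~\cite{BHJ19}: every multigraph, loops allowed, with minimum degree at least~$3$ and at least $42k\log k$ edges contains $k$ edge-disjoint cycles. We may assume that $\beta(G)\ge2$. Make $G$ connected by adding bridges, and then repeatedly delete vertices of degree~$1$ and suppress vertices of degree~$2$. This changes neither $\beta$ nor the maximum number of edge-disjoint cycles. The result has minimum degree at least~$3$ and at least $\beta(G)$ edges.
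\end{proof}

\subsection{Colours and rank}\label{sec:rank}

Let $G$ be a coloured graph. We denote by $G_c$ the spanning subgraph formed by the edges of colour $c$, and by $d_c(v)$ the degree of $v$ in $G_c$. Let $\nu(G)$ be the maximum number of edge-disjoint mixed cycles, and $\tau(G)$ the minimum number of edges that meet all mixed cycles.

An edge set is \emph{twisted} if every vertex is incident with an even number of its edges, but some vertex is incident with an odd number of its edges of some colour. The edge set of a mixed cycle is twisted. Conversely,
\begin{equation}\label{eq:twisted}
\text{\em every twisted set contains a mixed cycle,}
\end{equation}
since it decomposes into cycles that cannot all be monochromatic.

A \emph{system} on a finite set $V$ is a family $\cP=(\cP_c)$ of partitions of $V$, one for each of finitely many colours $c$. It \emph{refines} a system $\cQ$ if $\cP_c$ refines $\cQ_c$ for every $c$. The \emph{incidence graph} $I(\cP)$ has as vertices the elements of $V$ and the pairs $(c,K)$ with $K\in\cP_c$, where $v$ is adjacent to $(c,K)$ if $v\in K$. The \emph{rank} of $\cP$ is
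\[
\rho(\cP)=\beta(I(\cP)).
\]
Singleton classes are leaves of $I(\cP)$ and do not contribute to the rank. For a coloured graph $G$, let $\cP(G)$ be the system that partitions $V(G)$, for each $c$, into the components of $G_c$, and put $\rho(G)=\rho(\cP(G))$.

\begin{lemma}\label{lem:rank}
Let $\cP$ be a system and $G$ a coloured graph.
\begin{enumerate}[\rm(i)]
\item Merging two classes of one partition of $\cP$ increases the rank by $0$ or~$1$. In particular, $\rho(\cP)\le\rho(\cQ)$ if $\cP$ refines $\cQ$. The increase is $0$ if one of the two classes is a singleton $\{v\}$ that occurs in every partition of $\cP$.
\item $\rho(G)=\beta(G)-\sum_c\beta(G_c)$.
\item $\rho(G)=0$ if and only if $G$ has no mixed cycle.
\item If $k\ge2$ and $\nu(G)<k$, then $\rho(G)<42k\log k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Merging identifies two vertices of $I(\cP)$ and keeps the number of edges. This increases $\beta$ by $1$ if the two vertices lie in the same component, and by $0$ otherwise. In the special case they lie in different components.

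(ii) Put $V=V(G)$ and $I=I(\cP(G))$. The graphs $I$ and $G$ have the same number of components, and $|E(I)|-|V(I)|=\sum_c(|V|-|\cP(G)_c|)-|V|$. Now use that $|V|-|\cP(G)_c|=|E(G_c)|-\beta(G_c)$.

(iii) By (ii), the rank is $0$ if and only if the cycle space of $G$ is the direct sum of the cycle spaces of the $G_c$. This sum contains every monochromatic cycle but no twisted set.

(iv) Let $F$ be the union of maximal spanning forests of the graphs $G_c$. Then $\cP(F)=\cP(G)$, so $\rho(G)=\beta(F)$ by~(ii). All cycles of $F$ are mixed, and Lemma~\ref{lem:EP} applies.
\end{proof}

\subsection{Splitting off}\label{sec:split}

Hyperedges have size at least~$2$ and may be repeated, so that graphs are hypergraphs. A $u$--$v$-path in a hypergraph $H$ is a sequence $u=v_0,h_1,v_1,\ldots,h_r,v_r=v$ of distinct vertices and distinct hyperedges with $v_{i-1},v_i\in h_i$. For $u\neq v$, let $\lambda_H(u,v)$ be the maximum number of $u$--$v$-paths no two of which share a hyperedge. By Menger's theorem, this is also the least number of hyperedges whose deletion separates $u$ from $v$. Hence, for every $j\ge1$, ``$u=v$ or $\lambda_H(u,v)\ge j$'' is an equivalence relation. We call its classes the \emph{$j$-classes} of $H$.

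In a graph with a specified set of \emph{terminals}, the \emph{element-connectivity} of two terminals is the maximum number of paths between them that pairwise share no edge and no non-terminal.

\begin{lemma}[Chekuri and Korula~\cite{CK14}]\label{lem:CK}
Let $e$ be an edge between two non-terminals. Then deleting $e$ preserves the element-connectivities of all pairs of terminals, or contracting $e$ does.
\end{lemma}

The next lemma is a variant of the splitting-off theorem for hypergraphs of B\'erczi, Chandrasekaran, Kir\'aly and Kulkarni~\cite{BCKK24}. Chandrasekaran, Chekuri and Kulkarni~\cite{CCK25} showed that hypergraph splitting-off can be derived from element-connectivity reductions, and we take the same route.

\begin{lemma}\label{lem:split}
Let $s$ be a vertex of a hypergraph $H$, and let $a\ge0$ be an integer. Then there is a hypergraph $H'$ on $V(H)$ such that
\begin{enumerate}[\rm(i)]
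\item $H'$ consists of the hyperedges of $H$ that avoid $s$ and of new hyperedges; each new hyperedge is the union of a group of hyperedges of $H$ containing $s$, possibly with $s$ removed, and these groups are pairwise disjoint;
\item $s$ lies in at most $a$ hyperedges of $H'$; and
\item $\lambda_{H'}(u,v)\ge\lambda_H(u,v)$ and $\lambda_{H'}(s,v)\ge\min\{a,\lambda_H(s,v)\}$ for all distinct $u,v\in V(H)\sm\{s\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We define a graph $D$ with terminal set $V(H)$. For each hyperedge $h$ take a non-terminal $x_h$ adjacent to the vertices of $h\sm\{s\}$. Take $a$ further non-terminals $y_1,\ldots,y_a$ adjacent to $s$. Finally, let the $y_i$ and the $x_h$ with $s\in h$ form a clique.

A path of $H$ becomes a path of $D$ when each hyperedge $h$ is replaced by $x_h$, with two adjustments. If the path passes through $s$, we use an edge of the clique instead. If it starts in $s$, we insert one of the $y_i$. So the element-connectivities in $D$ are at least the right-hand sides in~(iii).

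Apply Lemma~\ref{lem:CK} until no two non-terminals are adjacent. Let the hyperedges of $H'$ be the neighbourhoods of the remaining non-terminals, omitting those of size less than~$2$. Then $\lambda_{H'}$ equals the element-connectivity, which gives~(iii). Only vertices of the clique have been identified, which gives~(i). Every non-terminal adjacent to $s$ contains some $y_i$, which gives~(ii).
\end{proof}

\subsection{Edge-connectivity and the potential}\label{sec:pot}

For a hypergraph $H$ with coloured hyperedges, define $H_c$ and $d_c$ as for graphs. Let $\cP^j(H)$ be the system that partitions $V(H)$, for each $c$, into the $j$-classes of $H_c$. The \emph{potential} of $H$ is
\[
\Phi(H)=\sum_{j\ge1}\rho(\cP^j(H)).
\]
The sum is finite, as all classes are singletons for large $j$.

\begin{lemma}[Gomory and Hu~\cite{GH61}]\label{lem:GH}
For every graph $G$ there is a tree $S$ on $V(G)$ with the following property. Let the \emph{cut} of $e\in E(S)$ be the set of edges of $G$ between the two components of $S-e$, and let the \emph{weight} of $e$ be the size of its cut. Then, for all $u\ne v$, the least weight on the $u$--$v$-path in $S$ is $\lambda_G(u,v)$.
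\end{lemma}

The following lemma is in the spirit of the $2$-approximations for $k$-cuts by Saran and Vazirani~\cite{SV95} and for subset feedback edge sets by Even, Naor, Schieber and Zosin~\cite{ENSZ00}.

\begin{lemma}\label{lem:potential}
Every coloured graph $G$ satisfies $\tau(G)\le\Phi(G)\le2\tau(G)$.
\end{lemma}
\begin{proof}
For each colour $c$, apply Lemma~\ref{lem:GH} to $G_c$ and give the resulting tree $S_c$ colour $c$. Let $W$ be the edge-disjoint union of these trees, and let $W^j$ be its spanning subgraph of edges of weight at least $j$. Then $\cP(W^j)=\cP^j(G)$, so that $\rho(\cP^j(G))=\beta(W^j)$ by Lemma~\ref{lem:rank}~(ii).

Choose a spanning forest $M$ of $W$ greedily, in order of non-increasing weight. For each $j$, exactly $\beta(W^j)$ edges of $W^j$ lie outside $M$. Hence the edges of $W$ outside $M$ have total weight $\Phi(G)$. Let $X$ be the union of their cuts, so that $|X|\le\Phi(G)$. If $uv$ is an edge of colour $c$ in $G-X$, then the whole $u$--$v$-path of $S_c$ lies in $M$. Thus $\cP(G-X)$ refines $\cP(M)$, and $\rho(G-X)\le\rho(M)=0$. By Lemma~\ref{lem:rank}~(iii), the set $X$ meets all mixed cycles. This proves the first inequality.

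For the second, let $Y$ be a set of $\tau(G)$ edges that meets all mixed cycles, and put $\cQ=\cP(G-Y)$. Then $\rho(\cQ)=0$. For $K\in\cQ_c$, let $b(c,K)$ be the number of edges of $G_c$ with exactly one endvertex in $K$. All these edges lie in $Y$, so $\sum_{c,K}b(c,K)\le2|Y|$.

Fix $j\ge1$, and obtain $\cQ^j$ from $\cQ$ by merging, for each $c$, all classes $K\in\cQ_c$ with $b(c,K)\ge j$ into one. If $\lambda_{G_c}(u,v)\ge j$ and $u,v$ lie in different classes of $\cQ_c$, then both classes take part in the merger. So $\cP^j(G)$ refines $\cQ^j$, and Lemma~\ref{lem:rank}~(i) yields
\[
\rho(\cP^j(G))\le\rho(\cQ^j)\le|\{(c,K):b(c,K)\ge j\}|.
\]
Summing over $j$ gives $\Phi(G)\le\sum_{c,K}b(c,K)\le2\tau(G)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Here is an outline. Once the cycles with length between $\ell$ and $2\ell-4$ are removed, the edges can be coloured so that the long cycles are exactly the mixed ones. This reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:mixed}.

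To prove Theorem~\ref{thm:mixed}, we split off until the colours are balanced at every vertex. The outcome can be represented by a graph of a special form, a \emph{network}, whose $\tau$ is at least half the original one and whose $\nu$ is no larger. A network that admits none of a few simple reductions contains a mixed cycle of length $O(\log k)$. We delete such cycles one at a time. Each deletion upsets the balance by $O(\log k)$, and this imbalance pays for the reductions that become necessary afterwards.

Both theorems are trivial for $k=1$, so we fix $k\ge2$ from now on.

\subsection{From long cycles to mixed cycles}

Let $G$ be a graph such that
\begin{equation}\label{eq:gap}
\text{\em every cycle of $G$ of length at most $2\ell-4$ is short.}
\end{equation}
The argument for the first claim is a standard one in the theory of biased graphs~\cite{Zas89}.

\begin{claim}\label{clm:ear}
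Let $B\subseteq G$ contain no long cycle, and let $P$ be a $B$-path with endvertices $u,v$. If $P\cup Q$ is a short cycle for some $u$--$v$-path $Q\subseteq B$, then $B\cup P$ contains no long cycle.
\end{claim}
\begin{proof}
Suppose that $P\cup Q'$ is long for a $u$--$v$-path $Q'\subseteq B$. Among the paths $Q$ as in the claim, choose one with the fewest edges outside $Q'$. Since $Q'\neq Q$, the path $Q'$ contains a $Q$-path $R$, say with endvertices $x,y$. Let $Q''$ arise from $Q$ by replacing $xQy$ with $R$. The cycles $P\cup Q$ and $R\cup xQy\subseteq B$ are short and share an edge. Hence $P\cup Q''$ has length at most $2(\ell-1)-2$, and it is short by~\eqref{eq:gap}. As $Q'$ cannot contain the cycle $R\cup xQy$, some edge of $xQy$ lies outside $Q'$. So $Q''$ contradicts the choice of $Q$.
\end{proof}

We count cycles of length~$2$ as $2$-connected. A \emph{hub} is a maximal $2$-connected subgraph of $G$ without a long cycle. Hubs take the place of the hub closures of~\cite{BHJ19}, for which a similar statement to the next claim was proved under a wider gap.

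\begin{claim}\label{clm:colour}
The edges of $G$ can be coloured so that a cycle is long if and only if it is mixed.
\end{claim}
\begin{proof}
We first show that a hub $B$ contains every short cycle $C$ with which it shares an edge. Otherwise $C$ contains a $B$-path $P$ of length at most $\ell-2$. The endvertices of $P$ lie on a common cycle of $B$, so they are joined by a path $Q\subseteq B$ of length at most $\lfloor(\ell-1)/2\rfloor\le\ell-2$. By~\eqref{eq:gap}, the cycle $P\cup Q$ is short. By Claim~\ref{clm:ear}, the $2$-connected graph $B\cup P$ has no long cycle, which contradicts the maximality of $B$.

Any two edges of a hub lie on a common short cycle. It follows that two hubs that share an edge coincide. Give each hub a colour of its own, and do the same for each edge that lies in no hub. A monochromatic cycle lies in a hub and is short. A short cycle extends to a hub and is monochromatic.
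\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:mixed}]
Take a maximal family of edge-disjoint long cycles of length at most $2\ell-4$, and delete their edges. The family has at most $k-1$ members, so at most $(2\ell-4)(k-1)$ edges are deleted. The remaining graph satisfies~\eqref{eq:gap}. Colour it as in Claim~\ref{clm:colour} and apply Theorem~\ref{thm:mixed}.
\end{proof}

\subsection{Balancing the colours}

We turn to Theorem~\ref{thm:mixed}. For the remainder of the article, $G$ is an arbitrary coloured graph with $\nu(G)<k$.

A coloured hypergraph $H$ on $V(G)$ is \emph{realised} in $G$ if there are pairwise edge-disjoint connected subgraphs $R_h\subseteq G$, one for each hyperedge $h$, such that $h\subseteq V(R_h)$ and all edges of $R_h$ have the colour of $h$. For example, $G$ is realised in itself.

\begin{claim}\label{clm:balance}
There is a coloured hypergraph $H$ realised in $G$ such that $\Phi(H)\ge\Phi(G)$ and such that, in $H$, we have $2d_c(v)\le d(v)$ for all vertices $v$ and colours~$c$.
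\end{claim}
\begin{proof}
Among the hypergraphs $H$ realised in $G$ with $\Phi(H)\ge\Phi(G)$, choose one with the least degree sum. Suppose that $2d_c(s)>d(s)$, and put $a=d(s)-d_c(s)$, so that $a<d_c(s)$. Apply Lemma~\ref{lem:split} to $H_c$, $s$ and $a$, and let $H'$ arise from $H$ by replacing $H_c$ with the outcome, again in colour $c$.

The subgraphs $R_h$ that belong to one group all contain $s$, so their union is connected. Hence $H'$ is realised in $G$. The degree of $s$ has dropped and no degree has grown. To reach a contradiction, it therefore suffices to show that $\rho(\cP^j(H'))\ge\rho(\cP^j(H))$ for every $j$.

If $j\le a$, then $\cP^j(H)$ refines $\cP^j(H')$ by Lemma~\ref{lem:split}~(iii), and we are done by Lemma~\ref{lem:rank}~(i). So let $j>a$. In every colour other than $c$, the vertex $s$ has degree less than $j$ in $H$ and thus forms a $j$-class by itself. Obtain $\cQ$ from $\cP^j(H)$ by making $s$ a singleton in colour $c$ as well. Then $\rho(\cQ)=\rho(\cP^j(H))$ by the last part of Lemma~\ref{lem:rank}~(i), and $\cQ$ refines $\cP^j(H')$ by Lemma~\ref{lem:split}~(iii).
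\end{proof}

\subsection{Networks}

Call a vertex \emph{plain} if all its edges have the same colour. A \emph{network} is a coloured graph $N$ together with a set $T\subseteq V(N)$ of \emph{terminals} such that
\begin{enumerate}[(N1)]
\item every non-terminal is plain; and
\item $N-T$ is a forest, each component of which sends at most one edge to each terminal.
\end{enumerate}
Networks remain networks when vertices or edges are deleted. The \emph{excess} of a terminal $t$ is
\[
\ex(t)=\max\bigl\{0,\ \max_c\,(2d_c(t)-d(t))\bigr\}.
\]
A non-terminal has excess $1$ if its degree is $1$, and excess $0$ otherwise. Let $\ex(N)$ be the sum of the excesses of all vertices. Observe that a plain terminal $t$ has excess $d(t)$, and that
\begin{equation}\label{eq:excess}
\text{\em deleting an edge raises the excess of either endvertex by at most $1$.}
\end{equation}

\begin{claim}\label{clm:network}
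There is a network $N$ with $\ex(N)=0$, $\nu(N)\le\nu(G)$ and $\tau(G)\le2\tau(N)$.
\end{claim}
\begin{proof}
Let $H$ be as in Claim~\ref{clm:balance}. We may assume that each $R_h$ is a tree whose leaves lie in $h$. Start with $T=V(G)$ and no edges. For each hyperedge $h$, add a new disjoint copy of $R_h$, and join each $v\in h$ to its copy in this tree. All these edges receive the colour of $h$. The result is a network $N$ in which all non-terminals have degree at least~$2$. In each colour, a terminal has the same degree in $N$ as in $H$. Hence $\ex(N)=0$.

Paths of $H_c$ that share no hyperedge yield edge-disjoint paths of $N_c$. So if we extend $\cP^j(H)$ to $V(N)$ by singleton classes, which does not alter the rank, we obtain a system that refines $\cP^j(N)$. With Lemma~\ref{lem:potential} we get
\[
\tau(G)\le\Phi(G)\le\Phi(H)\le\Phi(N)\le2\tau(N).
\]

Finally, consider a mixed cycle $C$ of $N$. Let $Z\subseteq E(G)$ consist of the originals of the edges of $C-T$. Fix a vertex $v$ of $G$ and a colour $c$, and add up the degrees in $C$, in colour $c$, of the terminal $v$ and of all copies of $v$. An edge between $v$ and one of its copies is counted twice, so the sum has the same parity as the number of edges of colour $c$ in $Z$ at $v$. The copies are plain and thus contribute even numbers. Hence $v$ has degrees of the same parity in $C$ and in $Z$, in every colour. As $C$ can change colour only at terminals, $Z$ is twisted, and it contains a mixed cycle by~\eqref{eq:twisted}. The trees $R_h$ are edge-disjoint, so edge-disjoint cycles $C$ give disjoint sets $Z$. Therefore $\nu(N)\le\nu(G)$.
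\end{proof}

\subsection{Short mixed cycles}

A terminal $t$ of a network is a \emph{link} if exactly two colours occur at $t$ and if, for each of the two, all edges at $t$ of that colour lead to one and the same terminal. A network is \emph{reduced} if
\begin{enumerate}[(R1)]
\item every non-terminal has degree at least $3$;
\item no terminal is plain; and
\item no terminal is a link.
\end{enumerate}
In this subsection, let $N$ be a non-empty reduced network with $\nu(N)<k$, and put $n=|T|$.

An \emph{atom} is either an edge between two terminals, or a component of $N-T$ together with its edges to $T$ and their endvertices. By (N1), (N2) and (R1), an atom is a monochromatic tree whose leaves are precisely its terminals, and it has at least three of them unless it is a single edge. In particular, $n>0$.

A \emph{piece} is a component of some $N_c$ that has at least one edge. Each piece is a union of atoms, and these meet only in terminals. A piece is \emph{large} if it contains at least three terminals. Any other piece consists of parallel edges between two terminals. So (R2) and (R3) imply:
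\begin{equation}\label{eq:pieces}
\begin{minipage}[c]{0.8\textwidth}\em
every terminal lies in at least two pieces, and if it lies in exactly two, then at least one of them is large.
\end{minipage}
\end{equation}

\begin{claim}\label{clm:few}
We have $n<252k\log k$.
\end{claim}
\begin{proof}
Delete from $I(\cP(N))$ first the singleton classes and then the non-terminals. Each is a leaf when it is deleted. What remains is the incidence graph $I$ of terminals and pieces, and $\beta(I)=\rho(N)$. All degrees in $I$ are at least~$2$. By~\eqref{eq:pieces}, every terminal has degree at least~$3$ in $I$ or a neighbour of degree at least~$3$. Thus
\[
n\le\sum_{x:\,d_I(x)\ge3}d_I(x)\le3\sum_{x\in V(I)}(d_I(x)-2)\le6\beta(I)=6\rho(N),
\]
and Lemma~\ref{lem:rank}~(iv) finishes the proof.
\end{proof}

\begin{claim}\label{clm:short}
The network $N$ contains a mixed cycle of length at most $86\log k$.
\end{claim}
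\begin{proof}
For every piece $B$ and every terminal $t\in V(B)$ we choose a tree $F(t,B)\subseteq B$ rooted at $t$, which we call a \emph{fan}. If $B$ is not large, let the fan be one of its edges. If some atom of $B$ contains $t$ and at least two further terminals, let the fan be this atom. In the remaining case, $B$ is large and all its atoms at $t$ are single edges. Pick one of them, $tu$. Since $B$ is connected, it has an atom that meets $\{t,u\}$ and contains a third terminal. This atom cannot contain both $t$ and $u$, so its union with $tu$ is a tree, which we take as the fan. In all cases the leaves of the fan are terminals, each non-terminal in it has at least two children, and the fan has at least three terminals if $B$ is large.

We glue copies of fans to an infinite rooted tree $U$, whose vertices we call nodes. The root is a copy of some terminal $t_0$, and we attach to it a copy of $F(t_0,B)$ for every piece $B$ containing $t_0$. Whenever a copy of a fan $F(t,B)$ has been added, we attach to the copy of each of its terminals $u\ne t$ a new copy of $F(u,B')$ for every piece $B'\ne B$ containing $u$. By~\eqref{eq:pieces}, every node has a child. Call a node \emph{branching} if it has at least two children. We show that
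\begin{equation}\label{eq:branch}
\text{\em every node is branching or has a branching child or grandchild.}
\end{equation}
The root, the non-terminal nodes, and the terminal nodes that are not leaves of the fan with which they were added are all branching. So a non-branching node is a copy of a terminal $u$ that lies in exactly two pieces, and it has a single child $w$ in the fan $F(u,B')$ attached to it. If $B'$ is large, then $w$ is not a leaf of this fan and is therefore branching. If $B'$ is not large, then $w$ is a terminal node. Should $w$ not be branching, then its second piece is large by~\eqref{eq:pieces}, and the previous case shows that the child of $w$ is branching. This proves~\eqref{eq:branch}.

By~\eqref{eq:branch}, there are at least $2^i$ nodes at depth $3i$. For $i=\lfloor\log n\rfloor+1$ these are more than $n$ nodes. A fan has at most $n$ leaves, and its non-terminals have at least two children each. Hence every node is a terminal node or has one among its descendants at distance at most $\log n$. We thus find more than $n$ terminal nodes of depth at most $4\log n+3$. Two of them are copies of the same terminal, and the path $P$ between them in $U$ has length at most $8\log n+6$.

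Divide $P$ into maximal segments that each lie in one copy of a fan. These are copies of monochromatic paths $P_1,\ldots,P_m$ in $N$, where $P_r$ joins two distinct terminals $s_{r-1}$ and $s_r$, and $s_0=s_m$. The fans that meet in a node of $U$ belong to different pieces, so $P_r$ and $P_{r+1}$ have different colours for $r<m$. Put $N'=P_1\cup\ldots\cup P_m$. Let $K_r$ be the vertex of $I(\cP(N'))$ given by the colour of $P_r$ and the class containing $V(P_r)$. Then $s_0K_1s_1\ldots K_ms_m$ is a closed walk in $I(\cP(N'))$ that never reverses its previous step. A forest has no such walk, so $\rho(N')>0$. By Lemma~\ref{lem:rank}~(iii), the graph $N'$ contains a mixed cycle.

This cycle has length at most $8\log n+6$. As $n<2^8k^2$ by Claim~\ref{clm:few}, and as $k\ge2$, its length is less than $70+16\log k\le86\log k$.
\end{proof}

\subsection{The hitting set}

Put $L=86\log k$.

\begin{claim}\label{clm:induction}
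Every network $N$ with $\nu(N)<k$ satisfies $\tau(N)\le\ex(N)+3L\,\nu(N)$.
\end{claim}
\begin{proof}
We use induction on $|V(N)|+|E(N)|$; the empty network is trivial. We are done if we find a smaller network $N'$ with
\begin{equation}\label{eq:reduction}
\nu(N')\le\nu(N)\quad\text{and}\quad\tau(N)-\ex(N)\le\tau(N')-\ex(N').
\end{equation}
In each of the following cases we assume that the earlier ones do not apply.

\medskip\noindent
\emph{Case 1: some plain vertex $v$ has at most one neighbour.}
If $v$ is a non-terminal, then $d(v)\le1$ by~(N2). So $\ex(v)=d(v)$, whether $v$ is a terminal or not. Put $N'=N-v$. No mixed cycle passes through $v$, so $\nu$ and $\tau$ are unchanged. By~\eqref{eq:excess}, the excess of the neighbour grows by at most $d(v)$. Thus~\eqref{eq:reduction} holds.

\medskip\noindent
\emph{Case 2: some non-terminal has degree $2$.}
Its two neighbours are distinct. Suppress it, and let the new edge inherit the colour of the two old ones. This preserves (N1) and (N2) and changes none of $\nu$, $\tau$ and $\ex$.

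From now on, (R1) holds.

\medskip\noindent
\emph{Case 3: some terminal $t$ is plain.}
Then $\ex(t)=d(t)$, and $t$ has at least two neighbours. If one of them is a non-terminal $v$, put $N'=N-tv$. By~(R1), the excess of $v$ remains~$0$. So $\ex$ drops by~$1$, while $\tau$ drops by at most~$1$, and~\eqref{eq:reduction} holds.

Otherwise $t$ has edges $tu,tw$ to two distinct terminals. Obtain $N'$ by replacing these two edges with an edge $uw$ of the same colour. Then $\ex(N')=\ex(N)-2$ and $\tau(N)\le\tau(N-tu-tw)+2\le\tau(N')+2$. If a mixed cycle of $N'$ uses the new edge, then replacing that edge with $tu$ and $tw$ gives a twisted set in $N$. Hence $\nu(N')\le\nu(N)$ by~\eqref{eq:twisted}, and again~\eqref{eq:reduction} holds.

From now on, (R2) holds as well.

\medskip\noindent
\emph{Case 4: some link $t$ has two distinct neighbours $u$ and $w$.}
Say there are $a$ edges from $t$ to $u$, all of one colour, and $b\ge a$ edges from $t$ to $w$, all of another. Obtain $N'$ by deleting $t$ and adding $a$ parallel edges $uw$, all in one colour that has not been used before. As $u$ and $w$ are terminals, $N'$ is a network.

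The vertex $t$ had excess $b-a$. At $u$, in effect, $a$ edges of one colour have received a fresh colour, which does not increase the excess. At $w$ the same has happened, after the deletion of $b-a$ edges. So $\ex(N')\le\ex(N)$ by~\eqref{eq:excess}.

A mixed cycle of $N'$ uses at most one new edge. Replacing the new edges by $a$ edge-disjoint paths $utw$ therefore shows that $\nu(N')\le\nu(N)$.

Next, let $X'$ meet all mixed cycles of $N'$. Let $X$ consist of the old edges in $X'$ and, if $X'$ contains all new edges, of the $a$ edges $tu$ in addition. Then $|X|\le|X'|$. Suppose that $N-X$ has a mixed cycle. It has to pass through $t$, by an edge $tu$ and an edge $tw$. Then some new edge is not in $X'$, and substituting it for these two edges gives a cycle in $N'-X'$. This cycle is mixed because the new colour occurs on it exactly once, a contradiction. Hence $\tau(N)\le\tau(N')$, and~\eqref{eq:reduction} holds.

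\medskip\noindent
\emph{Case 5: none of the above applies.}
If $N$ has a link, then this link has only one neighbour and lies on a mixed cycle of length~$2$. Otherwise $N$ is reduced and Claim~\ref{clm:short} applies. Either way there is a mixed cycle $C$ of length at most $L$. The network $N'=N-E(C)$ satisfies $\nu(N')\le\nu(N)-1$ and $\tau(N)\le\tau(N')+L$. Moreover, $\ex(N')\le\ex(N)+2L$ by~\eqref{eq:excess}. By induction,
\[
\tau(N)\le L+\ex(N)+2L+3L(\nu(N)-1)=\ex(N)+3L\,\nu(N).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Let $N$ be the network of Claim~\ref{clm:network}. It has excess $0$, and $\nu(N)\le\nu(G)<k$. By Claim~\ref{clm:induction},
\[
\tau(G)\le2\tau(N)\le6L\,\nu(N)\le516\,k\log k.
\]
This proves Theorem~\ref{thm:mixed}, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
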